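# Resonant Dark Photon Production at Yemilab

Claude

*Autonomous unpublished manuscript*

## Abstract

A 100 MeV, 100 kW electron beam dumped beside the Yemilab neutrino detector has been proposed as a dark photon source. Its published one-year reach for $e^+e^-$ decays, based on dark bremsstrahlung, is $\epsilon^2=4.8\times10^{-17}$. We show that positrons in the same dump give a much larger signal through resonant annihilation, $e^+e^-\to A'$. Within a standard cascade model, we derive a lower bound on this signal that includes radiative straggling, ionization, annihilation in flight and multiple scattering. With the original beam, exposure, 5 MeV threshold and background assumptions, the 95% C.L. reach at a mass of 2.5 MeV becomes $\epsilon^2=4.6\times10^{-18}$ ($1.9\times10^{-17}$) for zero ($10^3$) background events. This is a factor of 10 in $\epsilon^2$ and about 100 in event rate, and an improvement persists up to 7 MeV. If beam timing allows a lower threshold, the zero-background reach is $2.4\times10^{-18}$ at 1.5 MeV. To our knowledge these are the strongest laboratory projections for masses of a few MeV.

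## 1 Introduction

A hidden $U(1)$ gauge boson can communicate with ordinary matter by kinetic mixing with the photon [1]. In the mass basis this dark photon (DP) is described by

$$
\mathcal L\supset-\frac14F'_{\mu\nu}F'^{\mu\nu}+\frac{m_\phi^2}{2}A'_\mu A'^\mu-\epsilon eA'_\mu J^\mu_{\rm em},\tag{1.1}
$$

with mass $m_\phi$ and mixing parameter $\epsilon$. For $m_\phi>2m_e$ it decays to $e^+e^-$. Beam dumps such as E137 [2] probe the smallest mixings accessible in the laboratory, and reactor data have recently been used at MeV masses [3]. A current review is Ref. [4].

Izaguirre, Krnjaic and Pospelov suggested placing an electron linac beside a large underground detector [5]. Seo and Kim developed this idea for Yemilab [6]. For DPs radiated by beam electrons they found a reach of $\epsilon^2=4.8\times10^{-17}$ without background, comparable to the Super-Kamiokande projection of Ref. [5].

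A dump also contains positrons, which can annihilate on atomic electrons into a single DP. This mechanism was proposed for positron beams by Nardi et al. [7] and for secondary positrons by Marsicano et al. [8]. It has since been included in cascade simulations [9] and in projections for the ILC [10] and SHiP [11]. At those facilities the channel is lost at masses of a few MeV, because the resonant positrons are too soft and too widely scattered for a distant detector. A large scintillator next to the dump suffers much less from either problem. We know of no Yemilab projection that includes this channel.

The mechanism is therefore known. What we add is an analytic lower bound on the accepted signal, valid for energies near the critical energy, and the sensitivity that follows from it. We do not improve the results of Ref. [6] below $2m_e$ or above about 7 MeV.

Section 2 specifies the setup. The bound is derived in section 3 and converted to a sensitivity in section 4. Section 5 is a summary.

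## 2 The linac and detector at Yemilab

We adopt the benchmark of Ref. [6]. The beam energy is $E_0=100$ MeV, and one year at 100 kW gives $N_e=1.97\times10^{23}$ electrons. The tungsten target and shield are 50 cm thick and absorb the shower, which we treat as a point source. The detector is a cylinder 20 m in diameter and height. We count only decays inside its inscribed sphere, of radius $R=10$ m, centred on the beam axis at $d=10.5$ m from the source. As in Ref. [6], the detection efficiency above threshold is taken to be one.

This geometry allows a direct comparison with Ref. [6], but it is idealized. The target now planned, $\nu$EYE, is smaller [12], and neutrons require several metres of extra shielding. We therefore also consider a 1 kton fiducial sphere, $R=6.5$ m, at the distance $d=17$ m planned for the IsoDAR source [13].

## 3 Resonant Production, Detection and Expected Number

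### 3.1 Dark photon production

Define $f=1+2m_e^2/m_\phi^2$ and $v=(1-4m_e^2/m_\phi^2)^{1/2}$. The DP width is

$$
\Gamma=\tfrac13\,\alpha\epsilon^2m_\phi fv.\tag{3.1}
$$

Ref. [6] has $1/2$ in place of $1/3$. We use the standard, smaller value.

A positron of total energy $E$ is resonant with an electron at rest when $E=E_r$. The DP then has energy $E_\phi$, where

$$
E_r=\frac{m_\phi^2}{2m_e}-m_e,\qquad E_\phi=\frac{m_\phi^2}{2m_e}.\tag{3.2}
$$

It moves along the positron direction with momentum $vE_\phi$. The narrow Breit–Wigner cross-section is

$$
\sigma=\frac{6\pi^2\Gamma}{m_\phi^2v^2}\,\delta(\sqrt s-m_\phi)=\frac{2\pi^2\alpha\epsilon^2}{m_e}\frac fv\,\delta(E-E_r).\tag{3.3}
$$

Let $dX_+/dE$ be the positron track length per beam electron, in g cm$^{-2}$ MeV$^{-1}$. The DP yield per beam electron is

$$
Y=\epsilon^2K\,\frac fv\,\frac{dX_+}{dE}\bigg|_{E_r},\qquad K=\frac{N_AZ}{A}\frac{2\pi^2\alpha}{m_e}=26.6\ {\rm MeV\,cm^2/g}\tag{3.4}
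$$

for tungsten. The collision stopping power is about 1.2 MeV cm$^2$/g, so a positron that slows smoothly through $E_r$ makes a DP with probability near $20\,\epsilon^2$. Dark bremsstrahlung gives only of order $\epsilon^2m_e^2/m_\phi^2$ per radiation length.

### 3.2 Dark photon detection

The laboratory decay length follows from Eqs. (3.1) and (3.2):

$$
l_\phi=\frac{vE_\phi}{m_\phi\Gamma}=\frac{l_0}{\epsilon^2f},\qquad l_0=\frac{3}{2\alpha m_e}=7.94\times10^{-11}\ {\rm m}.\tag{3.5}
$$

It is nearly independent of mass, as noted in Refs. [7, 10]. For $\epsilon^2\le10^{-14}$ it exceeds 6 km, and absorption is negligible. A DP that crosses a chord of length $\ell$ then decays on it with probability $\ell/l_\phi$, to better than 1%. The pair deposits the full energy $E_\phi$, including the annihilation photons.

For emission at $x=\cos\theta$ from the beam axis, the chord is

$$
\ell(x)=2\sqrt{d^2x^2-d^2+R^2}
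$$

when $x>0$ and the root is real, and zero otherwise. Its isotropic average is

$$
\Lambda=\frac12\int_0^1\ell\,dx=\frac R2-\frac{d^2-R^2}{4d}\ln\frac{d+R}{d-R}.\tag{3.6}
$$

This is 4.09 m for the benchmark and 0.327 m for the distant 1 kton sphere.

### 3.3 Shower model

We use Rossi's Approximation B [14], in which collision losses are continuous, with the straggling law of Tsai and Whitis [15] that is also used in Ref. [6]. Distance along a track is measured by a variable $\tau$, normalized so that the mean radiative loss per unit $\tau$ is $E\ln2$. Defining $\tau$ through the tabulated radiative loss accounts for incomplete screening on average. The model has five ingredients.

1. **Bremsstrahlung.** The energy jumps from $E$ to $e^{-\eta}E$ at the rate $e^{-\eta}d\eta/\eta$. The accumulated $\eta$ is then gamma distributed, which is the law of Ref. [15].

2. **Collisions.** The loss per unit $\tau$ is $c=E\ln2\;S/S_{\rm rad}$, where $S$ and $S_{\rm rad}$ are the collision and radiative stopping powers. In tungsten $c$ stays between about 7.3 and 8.0 MeV for energies of 5–100 MeV [16]. We set $c=7.6$ MeV and use the fit $S=[1.20+0.10\ln(E/10\,{\rm MeV})]$ MeV cm$^2$/g. One unit of $\tau$ corresponds to a thickness $c/S$.

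3. **Pair production.** A photon of energy $k$ makes a pair at its first interaction with probability $p(k)=\max(0,1-3\,{\rm MeV}/k)$. The positron energy is uniform on $(0,k)$. The tabulated pair fractions at 5, 10 and 20 MeV are about 0.49, 0.73 and 0.87 [17], slightly above this choice.

4. **Annihilation.** Positrons are removed at a rate $\kappa_0(E)$. With Heitler's cross-section [18], $E\kappa_0$ rises from about 0.5 MeV at $E=2$ MeV to 0.83 MeV at 100 MeV. We use only $\kappa_0\le0.84\ {\rm MeV}/E$.

5. **Multiple scattering.** Directions diffuse on the sphere, with $d\langle\theta^2\rangle/d\tau=2\lambda(E)$ at small angles. Rossi's value is $(21.2\,{\rm MeV}/E)^2$ per radiation length. Above 5 MeV a unit of $\tau$ is shorter than a radiation length, so there $\lambda\le\lambda_0/E^2$ with $\lambda_0=225$ MeV$^2$. The much smaller emission angles in bremsstrahlung and pair production are neglected.

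We retain only the chain beam electron $\to$ photon $\to$ positron. Later generations and Compton-scattered photons can only add signal.

### 3.4 Expected number of dark photons

Let $\vartheta=\int\lambda\,d\tau$ be accumulated along the electron and positron tracks of the chain. Let $T_0(E)\,dE$ be the mean amount of $\tau$ that positrons spend in $dE$ per beam electron, so that $dX_+/dE=cT_0/S$. Let $T_1$ be the same quantity with each history weighted by $e^{-\vartheta}$. This weight is equivalent to an extra removal rate $\lambda$, as in Lewis's moment method [19].

We first express the accepted signal through $T_j$, $j=0,1$. We then bound the photon spectrum, and finally the positron spectrum.

**Acceptance.** For a given energy history, the density of $x$ obeys

$$
\partial_\vartheta\rho=\tfrac12\,\partial_x\big[(1-x^2)\partial_x\rho\big],
$$

starting from a unit mass at $x=1$. Hence $\langle x\rangle=e^{-\vartheta}$. The operator on the right maps $(1+x)^n$ to

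$$
n^2(1+x)^{n-1}-\tfrac12n(n+1)(1+x)^n .
$$

The off-diagonal coefficient is non-negative. A polynomial in $1+x$ with non-negative coefficients therefore keeps that property as it evolves. The initial condition is the large-$n$ limit of normalized powers $(1+x)^n$, so $\rho$ is non-decreasing in $x$.

Chebyshev's integral inequality states that two non-decreasing functions have non-negative covariance. Applied to $\ell$ and $\rho$ on $[-1,1]$, it gives $\langle\ell\rangle\ge\Lambda$. The ratio $\ell(x)/x$ is also non-decreasing on $(0,1]$. The same inequality with the measure $2x\,dx$ therefore gives

$$
\langle\ell\rangle=\int_0^1\frac{\ell}{2x}\,\rho\;2x\,dx\ \ge\ \int_0^1\ell\,dx\int_0^12x\rho\,dx\ \ge\ 4\Lambda e^{-\vartheta}.
$$

Averaging over histories and using Eqs. (3.4) and (3.5), the number of decays satisfies

$$
N_\phi\ge\epsilon^4N_e\,\frac{\Lambda}{l_0}\,\frac{f^2}{v}\,\frac{Kc}{S(E_r)}\,\max\{T_0(E_r),\,4T_1(E_r)\}.\tag{3.7}
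$$

**Photon spectrum.** Fix $k\ge E_r$ and put $y=k/E$. An electron of energy $E>k$ emits photons at the rate

$$
\frac1k\,\frac{y}{-\ln(1-y)}\ \ge\ \frac1k\sqrt{1-\frac kE}\equiv h(E)
$$

per unit $k$ and $\tau$. The inequality is that between the logarithmic and geometric means of $1$ and $1-y$. Set $h=0$ for $E\le k$, so that $h$ is non-decreasing.

The backward operator of the slowing-down process is

$$
\mathcal B_jF=cF'+\int_0^\infty\big[F(E)-F(e^{-\eta}E)\big]\frac{e^{-\eta}}{\eta}\,d\eta+j\lambda F .
$$

For a differentiable $F$ that vanishes below $k$, Dynkin's formula gives

$$
F(E_0)=\Big\langle\int(\mathcal B_jF)(E_\tau)\,e^{-j\vartheta}\,d\tau\Big\rangle .\tag{3.8}
$$

Choose $F(E)=\int_k^Eh(E')\,dE'/(c+E')$. Then $EF'$ is non-decreasing, so

$$
F(E)-F(e^{-\eta}E)\le\eta EF'(E).
$$

The first two terms of $\mathcal B_jF$ are thus at most $(c+E)F'=h$.

For the last term, use $F\le h\,(E-E_r)/(c+E_r)$ and $(E-E_r)/E^2\le1/(4E_r)$ for $E\ge E_r$. The result is

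$$
\mathcal B_jF\le(1+j\mu)\,h,\qquad \mu=\frac{\lambda_0}{4E_r(c+E_r)} .
$$

Here and below, the case $j=1$ is used only for $E_r\ge5$ MeV. By Eq. (3.8), the weighted photon spectrum $n_j(k)$ is at least $F(E_0)/(1+j\mu)$. The substitution $z=\sqrt{1-k/E'}$ makes the integral elementary:

$$
n_j(k)\ge\frac{G(k)}{(1+j\mu)\,k},\qquad G(k)=2\Big[{\rm artanh}\,u-\frac{{\rm artanh}(ru)}{r}\Big],\tag{3.9}
$$

where $u=\sqrt{1-k/E_0}$ and $r=\sqrt{c/(k+c)}$.

**Positron spectrum.** Positrons are created with the spectrum

$$
Q_j(E)=\int_E^{E_0}n_j(k)\,p(k)\,\frac{dk}{k},
$$

which is non-increasing. Their track length obeys the forward equation

$$
\mathcal F_jT_j\equiv-cT_j'+\int_0^\infty\big[e^{-\eta}T_j(E)-T_j(e^\eta E)\big]\frac{d\eta}{\eta}+\kappa_jT_j=Q_j,\tag{3.10}
$$

with $\kappa_j=\kappa_0+j\lambda$ and $T_j=0$ for $E\ge E_0$.

Integrating Eq. (3.10) from $E$ to $E_0$ gives a Volterra equation with an integrable kernel, so its solution is unique. That solution is the source folded with the track length of a single positron, which is non-negative. It follows that any $w$ vanishing above $E_0$, with $\mathcal F_jw\le Q_j$ on $[E_r,E_0]$, satisfies $w(E_r)\le T_j(E_r)$.

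Take

$$
w(E)=\int_E^{E_0}\frac{Q_j(E')}{D(E')}\,dE',
$$

with a positive increasing function $D$ to be chosen. Since $Q_j/D$ is non-increasing, $w$ is convex. Split the integral in Eq. (3.10) at some $\eta_*$. Below it, use the tangent bound $w(e^\eta E)\ge w(E)+(e^\eta-1)Ew'(E)$. Above it, use $w\ge0$. The identity

$$
\int_0^{\eta_*}\frac{e^{-\eta}-1}{\eta}\,d\eta+\int_{\eta_*}^\infty\frac{e^{-\eta}}{\eta}\,d\eta=-\gamma_E-\ln\eta_* ,
$$

where $\gamma_E$ is Euler's constant, then gives

$$
\mathcal F_jw\le\Big[c+E\int_0^{\eta_*}\frac{e^\eta-1}{\eta}\,d\eta\Big]|w'|+\big(\kappa_j-\gamma_E-\ln\eta_*\big)\,w .
$$

At each energy choose $\eta_*=e^{\kappa_j-\gamma_E}$, which removes the last term:

$$
\mathcal F_jw\le\big[c+\beta(\kappa_j)E\big]\,|w'|,\qquad \beta(\kappa)=\sum_{n\ge1}\frac{e^{n(\kappa-\gamma_E)}}{n\cdot n!}.\tag{3.11}
$$

The function $\beta$ is increasing and convex, with $\beta_0\equiv\beta(0)=0.6512$.

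For $E\ge E_r$ we have $\kappa_j\le a_j/E$, where $a_j=0.84\ {\rm MeV}+j\lambda_0/E_r$. Convexity then gives

$$
\beta(\kappa_j)E\le\beta_0E+E_r\big[\beta(a_j/E_r)-\beta_0\big].
$$

The bracket in Eq. (3.11) is therefore at most

$$
D(E)=\beta_0(E+b_j),\qquad b_j=\frac{c+E_r\,[\beta(a_j/E_r)-\beta_0]}{\beta_0}.\tag{3.12}
$$

With this choice of $D$ we have $\mathcal F_jw\le Q_j$, as required. Inserting Eq. (3.9) and exchanging the order of integration,

$$
T_j(E_r)\ge\frac{J_j}{\beta_0(1+j\mu)},\qquad J_j=\int_{E_r}^{E_0}\frac{dk}{k^2}\,G(k)\,p(k)\,\ln\frac{k+b_j}{E_r+b_j}.\tag{3.13}
$$

**Result.** Equations (3.7) and (3.13) combine to give

$$
\boxed{\;N_\phi\ \ge\ \epsilon^4N_e\,\frac{\Lambda}{l_0}\,\frac{f^2}{v}\,\frac{Kc}{\beta_0\,S(E_r)}\,\max\Big\{J_0,\ \frac{4J_1}{1+\mu}\Big\}\;}\tag{3.14}
$$

No further approximation has been made to the transport model of section 3.3. For the benchmark, $N_e\Lambda Kc/(l_0\beta_0)=3.15\times10^{36}$ MeV$^2$ cm$^2$/g.

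## 4 Sensitivity at Yemilab

### 4.1 Signal rates

Table 1 evaluates Eq. (3.14), with the integral in Eq. (3.13) obtained by Simpson's rule. No simulation is used.

As an example, take $m_\phi=2.5$ MeV. Then $E_r=5.60$ MeV, $b_0=12.75$ MeV, $S=1.142$ MeV cm$^2$/g and $f^2/v=1.287$. The integrand of $J_0$ per unit $\ln k$ takes the following values.

| $k$ (MeV) | 7 | 10 | 14 | 20 | 28 | 40 | 60 | 80 |
|---|---|---|---|---|---|---|---|---|
| $G(k)$ | 1.628 | 1.413 | 1.193 | 0.946 | 0.709 | 0.462 | 0.207 | 0.063 |
| Integrand ($10^{-3}$ MeV$^{-1}$) | 9.7 | 21.2 | 25.2 | 23.3 | 18.0 | 11.3 | 4.5 | 1.2 |

This gives $J_0=0.040$ MeV$^{-1}$, a yield of at least $12.9\,\epsilon^2$ DPs per beam electron, and $N_\phi\ge1.4\times10^{35}\epsilon^4$.

| $m_\phi$ (MeV) | $E_\phi$ (MeV) | $j$ | $b_j$ (MeV) | $j\mu$ | $J_j$ (MeV$^{-1}$) | Lower bound on $N_\phi/\epsilon^4$ |
|---|---|---|---|---|---|---|
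| 1.5 | 2.2 | 0 | 13.1 | 0 | $8.3\times10^{-2}$ | $5.3\times10^{35}$ |
| 2 | 3.9 | 0 | 12.8 | 0 | $6.2\times10^{-2}$ | $2.6\times10^{35}$ |
| 2.5 | 6.1 | 0 | 12.75 | 0 | $4.0\times10^{-2}$ | $1.4\times10^{35}$ |
| 3 | 8.8 | 0 | 12.7 | 0 | $2.5\times10^{-2}$ | $7.9\times10^{34}$ |
| 4 | 15.7 | 1 | 55.0 | 0.163 | $4.2\times10^{-3}$ | $4.0\times10^{34}$ |
| 5 | 24.5 | 1 | 27.7 | 0.074 | $2.4\times10^{-3}$ | $2.3\times10^{34}$ |
| 6 | 35.2 | 1 | 21.5 | 0.038 | $8.9\times10^{-4}$ | $8.6\times10^{33}$ |
| 7 | 47.9 | 1 | 18.7 | 0.022 | $2.6\times10^{-4}$ | $2.4\times10^{33}$ |

**Table 1.** Lower bounds on the number of decays per year in the benchmark geometry. The index $j$ identifies the term of Eq. (3.14) that is used.

### 4.2 Background estimation

We keep the two scenarios of Ref. [6], both with a 5 MeV threshold. Without background, a 95% C.L. exclusion requires 3 signal events. With $10^3$ background events and beam-off subtraction, it requires $1.645\sqrt{10^3}\simeq53$.

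The resonant signal is a line at $E_\phi$, broadened by the motion of atomic electrons. An observed line would measure the mass through Eq. (3.2), and an energy window would reduce the background. We take no credit for such a window.

For $m_\phi<2.26$ MeV the line lies below 5 MeV, and the threshold must be lowered with the help of beam timing. For a duty factor of $10^{-3}$, the $10^3$-event scenario requires a steady rate below about 0.03 Hz in the accepted energy range. Beam-induced neutron captures must also be controlled, notably the 2.2 MeV line from hydrogen. Our results at 1.5 and 2 MeV are conditional on these requirements.

### 4.3 Dark photon sensitivity

Table 2 gives the values of $\epsilon^2$ at which the lower bound equals 3 and 53 events. The bremsstrahlung signal, which would add to ours, is left out.

| $m_\phi$ (MeV) | $\epsilon^2$, zero background | $\epsilon^2$, $10^3$ background | Gain over Ref. [6] |
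|---|---|---|---|
| 1.5* | $2.4\times10^{-18}$ | $1.0\times10^{-17}$ | 20 |
| 2* | $3.4\times10^{-18}$ | $1.4\times10^{-17}$ | 14 |
| 2.5 | $4.6\times10^{-18}$ | $1.9\times10^{-17}$ | 10 |
| 3 | $6.2\times10^{-18}$ | $2.6\times10^{-17}$ | 7.8 |
| 4 | $8.6\times10^{-18}$ | $3.6\times10^{-17}$ | 5.6 |
| 5 | $1.1\times10^{-17}$ | $4.8\times10^{-17}$ | 4.2 |
| 6 | $1.9\times10^{-17}$ | $7.9\times10^{-17}$ | 2.6 |
| 7 | $3.5\times10^{-17}$ | $1.5\times10^{-16}$ | 1.4 |

**Table 2.** One-year 95% C.L. reach. The gain is the ratio of $4.8\times10^{-17}$, the reach quoted in Ref. [6], to our zero-background value. Starred rows need a threshold below 5 MeV.

For the 1 kton sphere at 17 m, every value of $\epsilon^2$ is multiplied by $\sqrt{4.09/0.327}=3.5$. The zero-background reach is then $1.6\times10^{-17}$ at 2.5 MeV and $4.0\times10^{-17}$ at 5 MeV. Up to 5 MeV, this smaller and better shielded configuration still surpasses the idealized bremsstrahlung projection.

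The main competing projections that include annihilation are the following.

- **SHiP.** The baseline analysis of Ref. [11] requires $E_\phi>200$ MeV. By Eq. (3.2), this removes the resonance peak for $m_\phi<14$ MeV.
- **ILC.** The angular cut in the main analysis of Ref. [10] requires positrons above about 1 GeV, which closes the channel below 33 MeV. Their scaling estimate for bremsstrahlung, $N\sim(N_e/4\times10^{21})(\epsilon/10^{-8})^4$, corresponds to $\epsilon^2\sim4\times10^{-17}$ for three events in twenty years.

In the benchmark geometry, one year at Yemilab thus goes beyond the twenty-year ILC estimate by a factor of about 4 to 9 in $\epsilon^2$ between 2.5 and 5 MeV. These comparisons concern the baseline analyses. Both papers also discuss relaxed cuts, which we have not recast.

In the minimal model, the region in Table 2 overlaps constraints from SN 1987A [20] and from the cosmological number of neutrino species [21]. Our claim concerns laboratory sensitivity, which does not depend on stellar modelling or on the thermal history of the universe.

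### 4.4 Accuracy of the model

Equation (3.14) is a bound within the stated model. It does not control errors in the model itself, such as the shapes of the bremsstrahlung and pair spectra or the continuous treatment of hard collisions. We have also neglected initial-state radiation and atomic binding. Binding broadens the resonance [22], but Ref. [11] finds that it has little effect for a broad positron spectrum.

The bound leaves a margin for such errors. The photon spectrum in Eq. (3.9) carries an energy

$$
\int_0^{E_0}G\,dk=\frac23\Big[E_0-c\ln\Big(1+\frac{E_0}{c}\Big)\Big]=53\ {\rm MeV},
$$

whereas a 100 MeV electron radiates about 75 MeV in tungsten [16]. All later shower generations are omitted, and the forward peaking of the positrons is ignored for $m_\phi\le3$ MeV. Moreover, the reach depends only on the square root of the rate. A 30% loss of signal would raise the values of $\epsilon^2$ in Table 2 by 20%.

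## 5 Summary

Shower positrons in the proposed Yemilab dump produce MeV dark photons resonantly, with a nearly monoenergetic spectrum and a nearly mass-independent decay length. We derived a lower bound on the resulting number of decays, Eq. (3.14), by constructing explicit subsolutions of the cascade equations and bounding the acceptance under multiple scattering.

With no change to the beam, target, exposure or threshold of Ref. [6], the projected 95% C.L. reach improves from $\epsilon^2=4.8\times10^{-17}$ to $4.6\times10^{-18}$ at 2.5 MeV, and it remains better up to 7 MeV. A lower threshold could extend it to $2.4\times10^{-18}$ at 1.5 MeV. For masses up to 5 MeV, an improvement survives with a 1 kton fiducial volume 17 m from the dump.
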